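# A Linear-Time Methodology for Optimal Encodings of Graphs Beyond Small Separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a graph property that is preserved by topological minors and fails for some graph. Let $N(n)$ be the number of unlabeled $n$-node graphs with property $\pi$. We give one deterministic coding scheme, independent of $\pi$, that encodes and decodes each such graph in $O(n)$ time and uses at most $\log_2N(n)+o(n)$ bits. Nothing is assumed about separators or about the growth of $N(n)$. Earlier methodologies depend on small separators, so they reach these properties only when some graph of maximum degree three is excluded. In all remaining cases $\log_2N(n)=\Theta(n\log n)$, and our scheme comes within $O(n^{1-\delta})$ bits of this minimum for some $\delta=\delta(\pi)>0$. Examples are graphs of bounded degree and graphs that exclude a fixed subdivision or immersion. Closure under subgraphs alone does not suffice, even for maximum degree three.

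## 1. Introduction

Let $G$ be a simple undirected graph with $n$ nodes. We seek a short binary string from which $G$ can be rebuilt up to isomorphism. If $G$ is a *$\pi$-graph*, that is, a graph with property $\pi$, then the benchmark is $\log N(n)$ bits, where $N(n)$ counts the non-isomorphic $n$-node $\pi$-graphs. Logarithms are to base 2.

A graph $H$ is a *topological minor* of $G$ if $G$ contains a subdivision of $H$. Call $\pi$ *closed* if it is preserved by topological minors, holds for infinitely many graphs, and fails for some graph. A graph is *subcubic* if its maximum degree is at most three.

**Theorem 1.** *There is one deterministic coding scheme such that, for every closed property $\pi$ and every $n$-node $\pi$-graph $G$, the following hold.*

1. *Encoding and decoding take $O(n)$ time, and the code of $G$ has at most $\log N(n)+o(n)$ bits.*
2. *If all subcubic graphs are $\pi$-graphs, the code has at most $\log N(n)+O(n^{1-\delta})$ bits, where $\delta>0$ depends only on $\pi$.*

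In Statement 2, the bound and $\log N(n)$ are both of the form
$$
\Big(\frac d2-1\Big)n\log n+(\varphi_d+\log f)\,n+O(n^{1-\delta}),\qquad \varphi_d=\log\frac{d^{d/2}e^{1-d/2}}{d!},\tag{1}
$$
for integers $d\ge3$ and $f\ge1$ determined by $\pi$. Thus the code is optimal in its linear term as well as its leading term. For example, a graph with no subdivision of $K_5$ takes at most $\frac12n\log n+\varphi_3n+O(n^{1-\delta})$ bits, where $\varphi_3\approx-0.929$.

He, Kao, and Lu [8] introduced a general methodology for optimal encodings. It requires that $\pi$-graphs can be split recursively along small separators. It runs in $O(n\log n)$ time and uses $\beta(n)+o(\beta(n))$ bits, for any continuous super-additive $\beta$ with $\log N(n)\le\beta(n)+o(\beta(n))$. A positive super-additive function is $\Omega(n)$, so Statement 1 implies their bit count for every closed property. Lu [10] obtained linear time for subgraph-closed classes of bounded genus. Encodings of separable graphs that support queries were given in [2, 3]. The closest result is Lu's single linear-time scheme [11] for the nontrivial quasi-monotone classes that exclude a clique minor. All of these results concern classes with $2^{O(n)}$ graphs. The classes in Statement 2 contain expanders and have $2^{\Theta(n\log n)}$ graphs.

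Without separators, Naor [16] encoded general unlabeled graphs, and Choi and Szpankowski [5] encoded unlabeled random graphs. Delgosha and Anantharam [7] compressed locally convergent sequences of labeled sparse graphs in near-linear time. Chudnovsky, Loebl, and Seymour [6] studied when excluding a subdivision leaves only exponentially many graphs.

Statement 2 is the main contribution, and it uses two known ideas. We store part of the code in choices that do not affect the isomorphism type, as in [16] and in bits-back coding [9]. We also contract trees and then link their branches through a highly connected subgraph, as Mader [14] did for graphs of large girth.

Section 2 reduces a graph to a skeleton, and Section 3 encodes skeletons. Section 4 proves Statement 2. Section 5 treats the other closed properties. Section 6 discusses the limits of the result.

## 2. The encoding methodology

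Let $|H|$ and $\|H\|$ be the numbers of nodes and edges of a graph $H$. We use adjacency lists on a RAM with $\Theta(\log n)$-bit words. Constants may depend on $\pi$ unless they are called *absolute*. We assume that $n$ is large. The encoder skips any construction whose numerical preconditions fail, and it can always fall back on adjacency lists.

A decoder outputs a numbered copy of its graph. The encoder knows this numbering, so later parts of a code may refer to it. Joining $O(1)$ strings costs $O(\log n)$ extra bits.

**Fact 1** (arithmetic coding with $O(\log n)$-bit precision; see [15]). *Consider $O(n)$ successive choices. The outcomes of the $j$-th choice occupy disjoint integer intervals of $[0,F_j)$, where $F_j=n^{O(1)}$. These intervals may depend on earlier choices. Let $a_j$ be the length, or weight, of the chosen interval. The choices can be written in $\sum_j\log(F_j/a_j)+O(\log n)$ bits. Apart from translating between outcomes and intervals, encoding and decoding take $O(n)$ time.*

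In particular, sequences with known symbol counts can be written at their empirical entropy in linear time. The translation uses a table as long as the sequence.

**Fact 2** (see [12, 13, 18]).

1. *For fixed $r$, every graph $H$ with no subdivision of $K_r$ has $O(|H|)$ edges.*
2. *Every graph of average degree at least $4k$ has a $k$-connected subgraph.*
3. *In a $10k$-connected graph, any $k$ disjoint pairs of nodes can be joined by disjoint paths.*

The next lemma is standard.

**Lemma 2.** *Let $H$ have no subdivision of $K_r$, where $r$ is fixed. Let $W$ be a set of nodes, and let $\mathcal X$ be a family of disjoint connected node sets of $H-W$. Let $W(X)$ be the set of neighbors of $X$ in $W$.*

1. *$\sum_{X\in\mathcal X}|W(X)|=O(|W|+|\mathcal X|)$.*
2. *If the sets $W(X)$ are distinct, then $|\mathcal X|=O(|W|+1)$.*

*Proof.* Consider the bipartite adjacency graph between $W$ and $\mathcal X$. If its average degree is a large enough constant, it has a $20r^2$-connected subgraph. In that subgraph choose $r$ nodes of $W$, and $r-1$ private neighbors for each. Join the neighbors in pairs by disjoint paths that avoid the $r$ nodes. Each $X$ is connected, so this yields a subdivision of $K_r$ in $H$. Statement 1 follows.

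For Statement 2, start from the edgeless graph on $W$. For each $X$ in turn, join two nonadjacent nodes of $W(X)$ if there are any. The result is a topological minor of $H$. It has bounded degeneracy by Fact 2, and hence $O(|W|+1)$ edges and cliques. Each $X$ either supplied an edge or has a clique as $W(X)$. ∎

Let $H$ have maximum degree at most $D\ge2$, and put $\ell=D^4$. We *carve* $H$ as follows. While unused nodes remain, pick one and search breadth-first from it among the unused nodes, one complete layer at a time.

- If the search reaches at least $\ell$ nodes, stop after the first layer at which this happens. The nodes reached form a *ball*, and the starting node is its *seed*. The nodes outside its last layer are *inner*.
- If the search ends with fewer than $\ell$ nodes, they form a *scrap*.

In both cases the nodes reached become used. Number the balls $1,\dots,t$ in order of creation.

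A scrap has no unused neighbor when it is created. Hence no two scraps are adjacent, and all neighbors of an inner node of ball $j$ lie in balls $1,\dots,j$. A scrap with no neighbor is a *small component* of $H$. Assign every other scrap to its highest-numbered adjacent ball.

*Region* $j$ consists of ball $j$ and its scraps. Its *tree*, rooted at the seed, consists of the search trees of the ball and the scraps, together with one edge from each scrap to the ball. The *skeleton* $K$ consists of the region trees and one edge of $H$, called a *cross edge*, for each pair of adjacent regions.

**Lemma 3.**

1. *$K$ can be computed in linear time. Each region has between $\ell$ and $D^{12}$ nodes.*
2. *Given $D$, the ordered seeds, and any subgraph of $K$ that contains the region trees, one can recover the trees in linear time.*
3. *An edge between regions $j<j'$ has its end in region $j$ in the last layer of ball $j$.*

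*Proof.* A ball has at most $2D\ell$ nodes and at most $2D^2\ell$ scraps. Cross edges are selected by bucket sorting. This gives Statement 1.

For Statement 2, repeat the searches from the seeds, each avoiding the earlier balls. No search can enter an earlier scrap. Distances cannot decrease in a subgraph, and the search trees are present, so the same balls appear. The remaining components are the assigned scraps, and each has the same highest adjacent ball as before. Within a region, $K$ has only tree edges.

For Statement 3, neither an inner node nor a scrap of region $j$ has a neighbor in a later region. ∎

Our method removes the nodes of high degree from $G$ and encodes the skeleton of the rest. An omitted edge stays within a region or runs beside a cross edge, so it has a short description. We shall show that any significant cost of such edges is repaid by a shorter code for the skeleton.

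## 3. Skeletons

In this section $D\le n^{1/250}$ and $\nu=n/D$.

**Lemma 4.** *A skeleton $K$ with at most $n$ nodes and $O(n)$ edges can be encoded and decoded, together with its region trees, in $O(n)$ time. Suppose that, for a constant $d\ge3$ and some $y\in[\nu,2n]$, $K$ has $n-O(y)$ nodes of degree $d$ and its other nodes have total degree $O(y)$. Then the code has at most*
$$
(\|K\|-|K|)\log n+\varphi_dn+O\big(y\log(4n/y)+\nu\log n\big)\tag{2}
$$
*bits. The encoder is given neither $d$ nor $y$.*

*Proof.* Put $m=\|K\|$. There are $\mu=m-|K|+t$ cross edges, and $t\le\nu$. Choose $i$ so that the set $Y$ of edges between the first $i$ regions and the others is largest. Put $w=|Y|$. We output the shorter of two codes.

The first code lists the region trees in order, with the numbers of cross edges from each node to earlier and to later regions. This takes $O(n)$ bits. Between consecutive regions, at most $w$ cross edges await their second end. Keep them in an array, and describe each second end by a position in the array. The length is $\mu\log(w+1)+O(n)$.

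Fix a sufficiently small constant $\varepsilon>0$. The first code satisfies (2) if $y\ge\varepsilon n$. Otherwise $\mu\ge n/4$, so it also satisfies (2) if $w<n/\sqrt{\log n}$.

The second code is built when $w\ge n/\sqrt{\log n}$ and more than $n/2$ nodes share a degree $d\ge3$. This covers the remaining case. Regard each edge as two *half-edges*, which are *partners*. A *rotation* is a cyclic order of the half-edges at each node. Step 1 transmits $K$ with an arbitrary rotation, but omits how the half-edges of $Y$ are paired. Steps 2 and 3 choose the rotation so that it carries part of that pairing.

**Step 1: the traversal.** Let $K$ have $a$ nodes of degree $d$ and $b$ other nodes. We discover nodes and match half-edges one at a time. An unmatched half-edge at a discovered node is *open*. There are two operations.

To *start* at a seed, write its degree. To *expand* an open half-edge, report its partner by Fact 1. The denominator $F$ is the number of other unmatched half-edges of $K$, and the outcomes are:

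- a specified open half-edge, with weight 1;
- a new node of degree $d$, with weight $da'$, where $a'$ such nodes are undiscovered;
- a new node of another degree, with weight $b'$, where $b'$ such nodes are undiscovered. Its degree is written separately in unary.

The weights sum to at most $F$, because $K$ has no isolated node. The half-edges of a new node are numbered in cyclic order from the one by which it was entered, so the decoder learns the rotation. Open half-edges are kept in an array, in which a deleted entry is replaced by the last one. Each outcome is then translated in constant time.

The traversal has three phases.

1. For $j=1,\dots,i$, write the radius of ball $j$, start at its seed, and expand the half-edges of its inner nodes breadth-first. This discovers exactly the first $i$ balls. Let $S$ be the set of half-edges now open. By Lemma 3, each edge of $Y$ has one half in $S$.
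2. Explore regions $i+1,\dots,t$ by expanding only open half-edges outside $S$. Start at an undiscovered seed whenever there are none. In this phase all partners in $S$ form a single outcome. Its weight is $|S|$ minus the number of its earlier occurrences. It occurs $w$ times.
3. Write which $w$ members of $S$ were hit, in $\log\binom{|S|}w+O(\log n)$ bits. Then expand the remaining open half-edges in the ordinary way, until none is left.

The denominators multiply to $(2m-1)!!$. The weights of new nodes multiply to $d^aa!\,b!$, apart from one missing factor of at most $dn$ per start. The merged outcomes have product $\binom{|S|}w w!$. We also write the necessary counts and the ordered seeds. The total length is at most
$$
\log\frac{(2m-1)!!}{d^a\,a!\,b!\,w!}+O(y+\nu\log n).\tag{3}
$$
The decoder now has $K-Y$, the unpaired half-edges of $Y$, and the rotation. By Lemma 3 it also has the region trees.

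**Step 2: a reference order.** Call a half-edge *downward* unless it leads to the parent of its node. We give each downward half-edge $e$ a set $\Lambda(e)$ of region numbers. If $e$ belongs to a cross edge, $\Lambda(e)$ contains just the region at the other end. If $e$ leads to a child, $\Lambda(e)$ is the union of the sets of the child's downward half-edges. The sets at one node are disjoint, since two regions share at most one cross edge.

A node is *usable* if it is not a seed, has degree $d$, and all its $d-1$ sets are nonempty. Consider the maximal rooted subtrees that meet no cross edge. Their leaves have degree 1 in $K$, so there are at most $b$ such leaves. Hence there are at most $b$ such subtrees, and they contain at most $b$ nodes of degree $d$. The number $u$ of usable nodes therefore satisfies $u\ge a-2b-t=n-O(y)$.

Put $p=D^{26}$. We choose a *color* $\chi(j)\in\mathbb Z_p$ for each region $j$ so that the *signatures*
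$$
\sigma(e)=\sum_{j\in\Lambda(e)}\chi(j)\bmod p
$$
of the downward half-edges at each usable node are distinct.

Choose the colors in the order $j=1,\dots,t$. Enforce a requirement $\sigma(e)\ne\sigma(e')$ at $j=\max(\Lambda(e)\cup\Lambda(e'))$. The two sets are disjoint, so the requirement forbids exactly one value of $\chi(j)$. The half-edges with $\max\Lambda(e)=j$ lie along upward paths, one for each cross edge of region $j$. There are at most $D^{13}$ such paths. Each has at most $D^{12}$ nodes, with fewer than $D$ requirements per node. So some color is allowed.

Walking up these paths computes $\sigma(e)-\chi(j)$ from signatures already known. Forbidden colors are marked in a reusable array. Each half-edge lies on at most one path over the whole process, and there are $O(n)$ requirements. The total time is $O(n)$.

Fix the cyclic order at every unusable node arbitrarily. Order the downward half-edges of such a node by reading its cyclic order from the parent edge. At a seed, read from a half-edge named in the code. At a usable node, order the downward half-edges by signature. Preorder traversals of the region trees now give a *reference order* on all nodes and half-edges. It does not depend on the cyclic orders at usable nodes.

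Relative to this order, the cyclic order at a usable node is a digit in base $R=(d-1)!$. These $u$ digits are still free.

**Step 3: the pairing.** Let $w_{\alpha\beta}$ count the edges of $Y$ whose earlier region has color $\alpha$ and whose later region has color $\beta$. Let $w_\alpha$ and $w'_\beta$ be the row and column sums of this table. Write $\chi$ and the table in $O((t+p^2)\log n)$ bits.

For each half-edge of $Y$, in the order of Step 1, write the color of its partner's region. Use the frequencies given by the table for its own side and color. With these colors the decoder can compute all signatures, the reference order, and the $u$ digits.

For each $(\alpha,\beta)$ it remains to give a bijection between two sets of $w_{\alpha\beta}$ half-edges. Take both sets in reference order, and describe the bijection by successive selections from an array. This produces indices with ranges $w_{\alpha\beta},w_{\alpha\beta}-1,\dots,1$. The indices do not depend on the free digits. Writing the partner colors and all indices would cost
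$$
\log\frac{\prod_\alpha w_\alpha!\,\prod_\beta w'_\beta!}{\prod_{\alpha,\beta}w_{\alpha\beta}!}+O(p^2\log n)\le\log w!+O(\nu\log n)\tag{4}
$$
bits. The inequality holds because the fraction counts the pairings that have the given table.

We now shorten the indices. At most $p^2\sqrt n\le w/2$ of them have range below $\sqrt n$. Let $k$ be largest with $R^k\le n^{1/4}$. From each of the other indices in turn, remove its $k$ lowest base-$R$ digits, stopping as soon as $u$ digits have been removed. There are enough digits, since $kw/2=\Omega(n\sqrt{\log n})$.

Use the removed digits as the cyclic orders of the usable nodes, and write only what remains of the indices. Removing $k'\le k$ digits replaces a range $r\ge\sqrt n$ by $\lceil r/R^{k'}\rceil\le(1+n^{-1/4})\,r/R^{k'}$. We thus save $u\log R-O(n^{3/4})$ bits.

The construction is not circular. The encoder computes the colors, the reference order, the indices, and the rotation, and then runs Step 1. The decoder runs Step 1, reads the partner colors, and then recovers the reference order, the digits, the indices, and $Y$. Both take $O(n)$ time.

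By (3) and (4), the second code has at most
$$
\log\frac{(2m-1)!!}{a!\,b!}-n\log d!+O(y+\nu\log n)
$$
bits. Here $m=dn/2+O(y)$, $a=n-O(y)$, and $b=O(y)$. Stirling's formula gives
$$
\log(2m-1)!!=m\log n+\tfrac{dn}2\log\tfrac de+O(y),
$$
$$
\log(a!\,b!)\ge|K|\log n-n\log e-O(y\log(4n/y)).
$$
These estimates yield (2). ∎

## 4. Classes containing all subcubic graphs

In this section $\pi$ is closed and holds for all subcubic graphs. Let $d\ge3$ be largest such that all graphs of maximum degree at most $d$ are $\pi$-graphs. Fix a graph $H_0$ of maximum degree $d+1$ that is not a $\pi$-graph, and put $h_0=|H_0|$.

Let $\mathcal F$ be a finite family of finite sets. An *$\mathcal F$-graph* is obtained from a *base graph* of maximum degree at most $d$ in two steps. First add the elements of $\bigcup\mathcal F$ as new nodes. Then join each base node to exactly the elements of one member of $\mathcal F$. Call $\mathcal F$ *admissible* if all $\mathcal F$-graphs are $\pi$-graphs.

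The family $\{\varnothing\}$ is admissible. An admissible family has $|\bigcup\mathcal F|<h_0$, since otherwise a matching as the base graph produces a subdivision of $H_0$. Let $f$ be the largest size of an admissible family.

For example, excluding subdivisions of $K_r$, with $r\ge5$, gives $d=r-2$ and $f=1$. Indeed, a nonempty member of $\mathcal F$ would extend the base graph $K_{r-1}$ to $K_r$.

For even $k$, there are $\Theta((dk-1)!!/d!^{\,k})$ labeled $d$-regular graphs on $k$ nodes [1, 4]. Use them as base graphs with $k=n-O(1)$, adding an isolated node if parity requires it. Each gives at least $f^k$ labeled $\pi$-graphs. Dividing by $n!$ shows that
$$
\log N(n)\ge(d/2-1)\,n\log n+(\varphi_d+\log f)\,n-O(\log n).\tag{5}
$$

The encoder knows neither $d$ nor $f$. It computes the degeneracy of $G$ in linear time, and lets $c$ be the larger of this number and 1. Thus $\|H\|\le c|H|$ for every subgraph $H$ of $G$, and $c=O(1)$ by Fact 2. For an absolute constant $A\ge1000$, fixed below, it sets
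$$
\eta=\frac1{Ac^3},\qquad D=2^{\lceil\eta\log n\rceil},\qquad \ell=D^4,\qquad \nu=n/D.
$$

Let $Z$ be the set of nodes of degree more than $D$, so that $|Z|=O(\nu)$. The *type* of a node outside $Z$ is its set of neighbors in $Z$. Let $K$ be the skeleton of $G-Z$.

Cut the region trees into subtrees, called *blocks*, with between $\ell$ and $2D\ell$ nodes each. To do so, work upward and cut whenever $\ell$ nodes have accumulated. Merge any remainder at the root into an adjacent block. There are at most $n/\ell$ blocks.

**Lemma 5.** *There is an $x\in[0,n]$ such that the following hold with $y=x+\nu$.*

1. *$\|K\|-|K|\le(d/2-1)n-x/2+O(\nu)$.*
2. *$K$ has $n-O(y)$ nodes of degree $d$, and its other nodes have total degree $O(y)$.*
3. *Each block can be given at most $f$ popular types, each of size $O(1)$, so that there are at most $208c^3x+O(\nu)$ exceptional nodes and edges. Here a node is exceptional unless it lies in a block and has one of its popular types. An edge is exceptional if it joins an exceptional node to $Z$, or lies in $G-Z$ but not in $K$.*

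*Proof.* The objects defined in this proof are not computed by the encoder.

For each family $\mathcal F$ of $f+1$ subsets of $\{1,\dots,h_0\}$, fix an $\mathcal F$-graph that is not a $\pi$-graph. Let $h\ge h_0$ bound the orders of these finitely many graphs. Put $\kappa=h(d+3)$ and $\Delta=D^3$. Since $n$ is large, $\Delta\ge20\kappa$.

**Parts.** Let $Q$ be the graph on the blocks in which two blocks are adjacent if $G$ has an edge between them. Start with the set of all blocks. Whenever a current set has a partition $P_1,X,P_2$ with $|X|<\kappa$, with $|P_1|,|P_2|\ge\Delta/2$, and with no edge between $P_1$ and $P_2$, replace it by $P_1$ and $P_2$ and *discard* the blocks of $X$. The final sets are the *parts*. They are pairwise nonadjacent, and there are $O(n/(\ell\Delta))$ of them.

A block of a part $P$ is *heavy* if it has at least $\Delta$ neighbors in $P$ and $Q[P]$ has a $\Delta$-connected subgraph. By Fact 2, at most $2\Delta|P|$ edges of $Q[P]$ have an end that is not heavy. Over all parts there are at most $2\nu$ such edges.

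**Spiders.** An *$r$-spider* of $P$ consists of a *center* and $r$ paths of $G$, called *legs*, that start at the center and are otherwise disjoint. We require the following.

- The center lies in $Z$ or in a block of $P$. All other nodes lie in blocks of $P$.
- Each leg ends in a heavy block, its *foot*, which contains no other node of the spider.
- The spider meets at most two blocks besides its feet.

Spiders are *independent* if their centers are distinct and no block meets two of them.

*Claim.* Suppose that at most $h$ independent $r$-spiders of $P$ are given, with $1\le r\le d+1$. Let $\Gamma$ be a graph of maximum degree at most $r$ on their centers. Then $G$ contains a subdivision of $\Gamma$ with these branch nodes and with no subdividing node in $Z$.

To prove the claim, assign a private leg to each end of each edge of $\Gamma$, and drop the other legs. Let $T$ be the set of feet of the assigned legs, so that $|T|\le h(d+1)$. Let $X$ be the set of the at most $2h$ blocks that the spiders meet other than as feet. Let $M$ be a $\Delta$-connected subgraph of $Q[P]$.

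There are $|T|$ disjoint paths from $T$ to $M-X$ in $Q[P]-X$. Otherwise, by Menger's theorem, a set $X'\supseteq X$ of fewer than $\kappa$ blocks separates some foot outside $X'$ from $M$. The component of that foot in $Q[P]-X'$ has at least $\Delta-\kappa$ blocks, and so does $M-X'$. Then $P$ could have been split further.

Stop these paths at their first blocks in $M-X$. This graph is $(\Delta-2h)$-connected, so Fact 2 joins their ends in the pairs prescribed by $\Gamma$. Blocks are connected, so the resulting paths of $Q$ lift to disjoint paths of $G$ between the ends of the legs. The claim follows.

**Discarding more blocks.** In each part $P$, take a maximal independent family of $(d+1)$-spiders. By the claim it has fewer than $h_0$ members. Discard the blocks they meet, and let $Z_P$ be the set of their centers in $Z$.

Next, for each $S\subseteq Z_P$, take a maximal independent family of $d$-spiders of $P$ whose centers lie outside $Z$ and have type $S$. If it has at least $h(d+2)$ members, call $S$ *popular* for the blocks of $P$. Otherwise discard the blocks it meets. Discarding does not alter the definitions of parts, heavy blocks, or spiders.

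At most $f$ types are popular in $P$. Suppose that $f+1$ popular types form a family $\mathcal F$, and consider the excluded $\mathcal F$-graph fixed above. For each of its base nodes, choose a spider whose center has the required type. The choices can be made independent, since the earlier spiders meet fewer than $h(d+2)$ blocks. The claim gives a subdivision of the base graph that avoids $Z$. Adding the edges from the centers to $Z_P$ gives a subdivision of the excluded graph, a contradiction.

In all, $O(n/(\ell\Delta))$ blocks are discarded. Each meets at most $2D^2\ell$ edges of $G$, so together they meet $O(\nu)$ edges. By maximality, the spiders of $P$ that avoid the discarded blocks have two properties.

- **S1.** Every such $(d+1)$-spider has its center in $Z_P$.
- **S2.** If the center of such a $d$-spider has a type $S\subseteq Z_P$, then $S$ is popular.

**Statements 1 and 2.** Call a cross edge *good* if it joins two undiscarded heavy blocks. Two blocks share at most one cross edge. Hence the graph $K^\circ$ formed by the block trees and the good edges misses only $O(\nu)$ edges of $K$. Obtain $J$ from $K^\circ$ by repeatedly deleting nodes of degree at most 1. Then $J$ is the largest subgraph of $K^\circ$ with minimum degree at least 2.

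Let $v$ be a node of $J$ in a block $B$. Since $B$ is a tree, each edge of $J$ at $v$ extends to a path of $J$ that stays in $B$ until it leaves by a good edge. Call this an *exit path*. In particular, $B$ is heavy and undiscarded. Exit paths that start with different edges at $v$ share only $v$, and they end in different blocks. They form a spider with $\deg_J(v)$ legs. By S1, $\deg_J(v)\le d$.

Let $n-x$ be the number of nodes of degree $d$ in $J$. Deleting a node of degree at most 1 does not decrease the number of edges minus the number of nodes. Therefore
$$
\|K^\circ\|-|K^\circ|\le\sum_{v\in J}\Big(\frac{\deg_J(v)}2-1\Big)\le\Big(\frac d2-1\Big)n-\frac x2,
$$
where we used $d\ge3$ for the nodes outside $J$. This proves Statement 1. At most $x+O(\nu)$ edges of $K$ lie outside $J$, which gives Statement 2.

**Statement 3.** Call a node *regular* if it and all its neighbors in $J$ have degree $d$ in $J$. At most $dx$ nodes of $G$ are not regular. We need two observations.

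*(a) Every edge $uv$ of $G$ between regular nodes belongs to $J$.*

Suppose not. First let $u$ and $v$ lie in the same block. The tree path between them lies in $J$, so its second node $z$ differs from $v$. Both $z$ and $v$ have an edge of $J$ off this path. Follow $uz$ and $uv$ by exit paths that start with these edges. Add exit paths for the $d-1$ edges of $J$ at $u$ off the path. The result is a $(d+1)$-spider, contrary to S1.

Now let $u$ and $v$ lie in different blocks, which must be in the same part. At most one good edge $e$ joins these blocks. It is not $uv$, because $J$ is an induced subgraph of $K^\circ$. By symmetry assume that $e$, if it exists, is not incident with $u$. The $d$ exit paths from $u$ can then avoid $e$: a path that uses $e$ can be diverted at its second node, which has degree $d\ge3$ in $J$. Adding the leg $uv$ again contradicts S1.

*(b) Let $v$ lie in $Z\setminus Z_P$ or in an undiscarded block of $P$. Then $v$ has at most $2(d+1)^2$ regular neighbors in the blocks of $P$.*

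These neighbors lie in at most $d+1$ blocks. Otherwise, edges to $d+1$ blocks not containing $v$ would form a spider. So if (b) fails, some block $B$ contains $2d+3$ of them. Mark these nodes, and root the tree that $J$ induces on $B$.

Call a marked node *free* if it has a good edge in $J$ or a child whose subtree contains no marked node. Any other marked node has at least two child subtrees that contain marked nodes. Such nodes are fewer than the marked nodes without marked proper descendants, and the latter are all free. Hence at least $d+2$ marked nodes are free.

From each free node, take an exit path through its good edge or its unmarked subtree. These paths are disjoint and end in different blocks. At most one of them contains $v$ or ends in the block of $v$. Joining $v$ to $d+1$ of the others contradicts S1. This proves (b).

We now count. At most $cdx$ edges have no regular end. By (a) and (b), at most $2(d+1)^2dx+O(\nu)$ edges of $G-Z$ outside $K$ have a regular end.

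By Lemma 2, there are $O(\nu)$ adjacent pairs formed by a block and a node of $Z$. So by (b), summed over all parts $P$, there are $O(\nu)$ edges from regular nodes of $P$ to $Z\setminus Z_P$. Their regular ends have $O(\nu)$ edges to $Z$ in all. Every other regular node has a popular type, by S2.

Thus there are at most $(d+cd+2d(d+1)^2)x+O(\nu)$ exceptional nodes and edges. If $x\le n/2$, then $dn/4\le\|G\|\le cn$. Hence $d\le4c$, and the coefficient of $x$ is at most $208c^3$. If $x>n/2$, then already $|G|+\|G\|\le4cx$. ∎

**Theorem 6.** *There is a coding scheme, independent of $\pi$, that runs in $O(n)$ time for every closed property. For the properties of this section, it uses at most $\log N(n)+O(n^{1-\delta})$ bits.*

*Proof.* Write $n$ and $D$, and encode $K$ by Lemma 4. Then append four strings.

1. Write $|Z|$, the edges within $Z$, the roots of the blocks, and the list of neighbors in $Z$ of each block. By Lemma 2 this takes $O(\nu\log n)$ bits.
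2. For each block, list the types that occur in it, with their multiplicities. Describe the elements of a type by positions in the block's list. Then write the sequence of types of its nodes at their empirical entropy. One application of Fact 1 serves all blocks.
3. Consider the edges outside $K$ whose ends lie in regions. Sort them by the number of one end, and write the successive differences in a prefix code of logarithmic length. The other end lies in the same region or in one adjacent to it in $K$. Identify it by its region among these and its position in that region.
4. Sort the small components of $G-Z$ by their neighborhoods in $Z$. Write each distinct neighborhood once, with its multiplicity. By both statements of Lemma 2, this takes $O(\nu\log n)$ bits. Describe each component, and its edges to $Z$, by local numbers.

These strings determine $G$. All sorting is radix or lexicographic sorting of lists with total length $O(n)$. Encoding and decoding therefore take $O(n)$ time whenever $c=O(1)$.

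To bound the entropy in item 2, give each popular type of a block $B$ probability $(1-1/|B|)/f$. Give every other type that occurs probability $|B|^{-2}$. These probabilities sum to at most 1. So the sequence costs at most $|B|\log f+2$ bits, plus $2\log|B|$ bits per exceptional node. Listing the popular types costs $O(\nu\log n)$ bits over all blocks.

Item 3 has $O(y)$ differences, and their sum is at most $n$. By concavity they cost $O(y\log(4n/y))$ bits.

All remaining entries are local numbers. Together they cost at most an absolute constant times $\log D$ per exceptional node or edge. Since $\log D\le2\eta\log n$, Lemma 5 lets us fix the absolute constant $A$ so that this cost is at most $\frac x4\log n+O(\nu\log n)$.

By Lemmas 4 and 5, the whole code has at most
$$
\Big(\frac d2-1\Big)n\log n+(\varphi_d+\log f)n-\frac x4\log n+Cy\log\frac{4n}y+C\nu\log n
$$
bits, for a constant $C$. Choose $\delta>0$ such that $32C\delta\le1$ and $2\delta\le\eta$ for all $\pi$-graphs. Then $\nu\le n^{1-2\delta}$.

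If $x\ge n^{1-2\delta}$, then $y\le2x$ and
$$
Cy\log(4n/y)\le2Cx(2\delta\log n+2)\le\tfrac x4\log n.
$$
Otherwise $y\le2n^{1-2\delta}$. In both cases the last three terms sum to at most $O(n^{1-\delta})$. Comparison with (5) proves the theorem. Distinct graphs have distinct codes, so (1) follows as well. ∎

## 5. Classes excluding a minor

Now let $\pi$ be a closed property that fails for some subcubic graph. A subcubic minor is also a topological minor, so the $\pi$-graphs have no $K_h$ minor for some $h$.

We follow the two-level decomposition and code book of Lu [10, 11]. We include a proof for two reasons. The scheme must remain fast on the graphs of Section 4, and its length must be compared with $\log N(n)$ itself.

**Fact 3** (see [17]). *For fixed $h$, a linear-time algorithm finds in an $s$-node graph either a $K_h$ minor or $O(s^{2/3})$ nodes whose removal leaves two nonadjacent sides with at most $2s/3$ nodes each.*

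**Lemma 7.** *The ratio $(\log N(n))/n$ tends to a finite limit $\gamma$.*

*Proof.* We adapt the recurrence of [8]. Fix a large $k$, put $\lambda=\lfloor\sqrt k\rfloor$, and let $G$ be a $\pi$-graph with $n\ge k$ nodes. Recursively split every graph with $s>\lambda$ nodes into two subgraphs that cover it, share $O(s^{2/3})$ nodes, and have at most $3s/4$ nodes each.

Let $p$ be the total order of the leaves of the recursion. For any $s_0$, no split graph with order in $(s_0,4s_0/3]$ is an ancestor of another, so their orders sum to at most $p$. A geometric sum gives $\sum s^{3/4}=O(p\lambda^{-1/4})$ over all split graphs. Hence $p=n+O(n\lambda^{-1/4})$. In the same way, a split graph of order $s$ has $O(s)$ leaves below it.

Cut the left-to-right sequence of leaves into at most $1+p/(k-\lambda)$ runs, each of total order at most $k$. The union of a run, padded with other nodes of $G$ as isolated nodes, is a $k$-node $\pi$-graph. Describe it and the amount of padding in $\log N(k)+O(\log k)$ bits.

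It remains to identify consecutive copies of a node when they lie in different runs. With the earlier run, record the two positions and the difference of the run numbers. Each such pair corresponds to one shared node at one split. It costs $O(\log s)$ bits, where $s>\lambda$ is the order of the graph split there. The total is $O(n\lambda^{-1/4})$ bits. Thus
$$
\limsup_{n\to\infty}\frac{\log N(n)}n\le(1+o(1))\frac{\log N(k)}k+o(1)\qquad(k\to\infty).
$$
So the upper limit is finite and does not exceed the lower limit. ∎

**Theorem 8.** *There is a coding scheme, independent of $\pi$, that finishes or gives up in $O(n)$ time for every closed property. For the properties of this section and large $n$, it finishes and uses at most $\log N(n)+o(n)$ bits.*

*Proof.* We first describe how to *divide* a $\pi$-graph $H$ with $s\le2^\lambda$ nodes. Put $D=\lambda^2$, remove the nodes of degree more than $D$, and carve the rest. Contracting the regions gives a minor of $H$ with $q\le s/D^4$ nodes.

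Apply Fact 3 recursively to this minor until its components have at most $D^{36}$ nodes. In each call, try $h=1,2,\dots$ until a separator is returned. The calls take $O(q\lambda)$ time. By a geometric sum, they remove $O(q/D^{12})$ regions. Let $W$ consist of the nodes of these regions and the nodes of degree more than $D$. Then $|W|=O(s/D)$. Each component of $H-W$ has at most $D^{48}$ nodes and $D^{49}$ neighbors.

Merge components with the same neighborhood $S\subseteq W$ into groups, closing a group once it has $D(|S|+1)$ nodes or more. A *piece* consists of a group, its set $S$, and the edges that meet the group. It has $\lambda^{O(1)}$ nodes, with an absolute exponent.

The sum of $|S|+1$ over the closed groups is at most $s/D$. Over the other groups it is $O(|W|+1)$, by Lemma 2. Hence $O(s/\lambda+\lambda)$ bits suffice to rebuild $H$ from its pieces. They give the edges within $W$, and the position and identity of each node of $S$ in each piece.

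Divide $G$ with $\lambda_1=\lceil\log n\rceil$. Then divide each piece with $\lambda_2=\lceil(\log\log n)^2\rceil$. The rebuilding data take $o(n)$ bits. There are $O(n/\lambda_2^2)$ final pieces, of total order at most $n+o(n)$. Each has $(\log\log n)^{O(1)}$ nodes, so its adjacency matrix fits in a word. A table of canonical forms and isomorphisms for all graphs of this order can be built in $o(n)$ time.

Write a code book of the isomorphism types that occur, in $o(n)$ bits. Describe each piece by its order $j$ and its index among the entries of order $j$. Pieces are $\pi$-graphs, so the index has at most $\lceil\log N(j)\rceil$ bits. By Lemma 7, this is at most $(\gamma+\varepsilon)j+O_\varepsilon(1)$ for every $\varepsilon>0$. The code thus has at most $\gamma n+o(n)=\log N(n)+o(n)$ bits.

The separator calls take $o(n)$ time in all for the properties of this section. The encoder gives up if they use more than $n$ steps. All other steps take $O(n+\|G\|)$ time on any input. ∎

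*Proof of Theorem 1.* Run the schemes of Theorems 6 and 8. Output the shorter code obtained, preceded by a bit that names its scheme. ∎

## 6. Concluding remarks

In Theorem 1, topological minors cannot be replaced by subgraphs, even if the scheme is tailored to the property and has unlimited time.

**Proposition 9.** *There are a subgraph-closed property of subcubic graphs and an infinite set of values $n$ on which $\log N(n)=O(n)$, while every scheme with a computable decoder needs $\Omega(n\log n)$ bits in the worst case.*

*Proof.* For fixed $g$, a fraction bounded away from zero of the labeled cubic graphs of large even order have girth more than $g$ [4]. So we can choose $n_1<n_2<\cdots$ such that, for $i\ge2$, there are at least $2^{(n_i\log n_i)/3}$ unlabeled cubic graphs with $n_i$ nodes and girth more than $n_{i-1}$. Let $G_i$ be one of them whose canonical form has the largest Kolmogorov complexity. Every computable decoder needs $\Omega(n_i\log n_i)$ bits for $G_i$.

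Let $\pi$ be the property of being a subgraph of some $G_i$. An $n_i$-node $\pi$-graph is either a forest or a spanning subgraph of $G_i$. Hence $N(n_i)\le4^{n_i}+2^{3n_i/2}$. ∎

Our scheme does not support queries. We have also not treated embeddings, labels, or connectivity constraints, which [8, 11] handle for classes with small separators. When $N(n)=2^{o(n)}$, Theorem 1 gives $o(n)$ bits but not necessarily $(1+o(1))\log N(n)$ bits. Finally, we leave open whether the excess in Statement 2 can be reduced to $O(\log n)$ bits in linear time.
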